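\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sN}{\mathsf N}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sfq}{\mathsf q}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfx}{\mathsf x}

\title{Bulk limits of $q$-distributed boxed plane partitions\\
without orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Borodin, Gorin and Rains that
$q$-Racah weighted lozenge tilings of a large hexagon converge locally to
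ergodic Gibbs measures, with slopes determined by one quadratic polynomial.

First, we move the weights from the horizontal lozenges to the other two types,
in such a way that consecutive transfer matrices satisfy
$U_t^*U_t-U_{t-1}U_{t-1}^*=\text{scalar}$. This relation inverts the Kasteleyn
matrix in a few lines. Second, we pass to the limit by the method of moments.
No determinant is evaluated and no eigenfunction is computed. One argument
covers all three positive families of weights and their degenerations, at both
liquid and frozen points.
\end{abstract}

\tableofcontents

\section{Introduction}

Near an interior point of a large hexagon, a uniformly random lozenge tiling
looks like a sample from a translation-invariant Gibbs measure. This was proved
by Gorin \cite{Gor}. Borodin, Gorin and Rains \cite{BGR} introduced a
two-parameter deformation of the uniform measure, the $q$-Racah measure, and
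found its local limits \cite[Theorems 2.1 and 8.1]{BGR}. Their proof has four
stages.

(1) The weights of tilings on the two sides of a vertical line are summed, using
an explicit inverse Kasteleyn matrix for elliptic weights and an elliptic
determinant evaluation.

(2) The distribution on the line is matched with a $q$-Racah orthogonal
polynomial ensemble. There are four cases, depending on the position of the line.

(3) The norms of the polynomials, contiguous relations for ${}_4\phi_3$ series
and the Eynard--Mehta theorem give the correlation kernel.

(4) The difference equation for the polynomials expresses this kernel through
spectral projections, whose limits are then computed.

\smallskip

To our knowledge this has remained the only proof for general $q$-Racah weights.
Knizel and Petrov \cite{KP} start from the same kernel in their study of fixed
$q$, while \cite{DK}, \cite{GH}, \cite{DDL} concern global fluctuations. Special
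cases have been treated by other analytic methods, see \cite{Pe}, \cite{Ag} for
the uniform measure on more general domains and \cite{BD} for the weight
$q^{volume}$.

In this paper we show that stages (1)--(3) and the difference equation are not
needed. We write down two-diagonal matrices $U_t$ and see, by following a single
path, that they define the right measure. An identity for a Laurent polynomial
with five terms shows that $U_t^*U_t$ and $U_{t-1}U_{t-1}^*$ differ by a scalar.
Consequently, a block of the inverse Kasteleyn matrix is a product of a few
matrices $U_t$ or $U_t^*$ and a bounded function of one tridiagonal matrix. Its
limit is obtained by replacing the slowly varying entries by constants. This
gives the joint statistics of all three types of lozenges.

Two standard facts about dimers are quoted: the determinantal formula for local
statistics, and the description of the Gibbs measures. They are stated in
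Section \ref{sec:dimers}. No result of \cite{BGR} is used. The sampling
algorithm and the elliptic MacMahon formula of that paper are not discussed here.

Several ingredients have earlier sources. Up to normalization, the matrices $U_t$
are the transition operators of \cite[Section 8.2]{BGR}, see also \cite{Gor},
\cite{KP}. There they come out of the theory of $q$-Racah polynomials, and our
commutation relation is implicit in their singular value decomposition
\cite[Section 7.1]{BGR}. Relations of this kind underlie the factorization method
\cite{IH}; for Jacobi matrices, including the $q$-Racah one, see Odake and Sasaki
\cite{OS}. Kuperberg \cite{Ku} computed the determinant of the Kasteleyn matrix
of the hexagon by choosing equivalent weights that come from $\mathfrak{sl}_2$.
The idea of taking the limit of a difference operator, rather than of its
eigenfunctions, is due to Borodin and Olshanski \cite{BO}, \cite{Ol}, and was
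applied to tilings in \cite{Gor}, \cite{BGR}. Our contribution is the observation
that the matrices $U_t$ can be taken as the starting point, and that their
commutation relation alone determines the inverse Kasteleyn matrix.

\section{Model and results}

\subsection{Tilings and paths}

We use the coordinates of \cite{BGR}. Fix integers $N\ge2$ and $0<S<T$, and
consider the hexagon
\begin{equation}\label{eq:hexagon}
 0\le t\le T,\qquad 0\le x\le S+N,\qquad S-T\le x-t\le N .
\end{equation}
The lines on which $t$, $x$ or $x-t$ is an integer cut it into triangles. A
\emph{lozenge} is a union of two adjacent triangles. We call the vertical unit
segment with lower end $(t,x)\in\mathbb Z^2$ the \emph{site} $(t,x)$. The sites of
the hexagon are those with $0\le t\le T$ and
$$
 x\in\mathfrak X_t=\{x\in\mathbb Z:\ 0\le x\le S+N-1,\ \ S-T\le x-t\le N-1\}.
$$
Each site has a \emph{left} and a \emph{right} triangle attached to it. The
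hexagon consists of the left triangles of its sites with $t\ge1$ and the right
triangles of its sites with $t\le T-1$. There are three types of lozenges:
\begin{itemize}
\item a \emph{flat step} joins the right triangle of $(t,x)$ to the left triangle
of $(t+1,x)$;
\item an \emph{up step} joins the right triangle of $(t,x)$ to the left triangle
of $(t+1,x+1)$;
\item a \emph{hole}, or horizontal lozenge, joins the two triangles of one site.
\end{itemize}
The steps of a tiling form $N$ nonintersecting paths, going from $(0,i)$ to
$(T,S+i)$, $0\le i<N$. The holes are at the sites that no path visits.

\subsection{Probability models}

The $q$-Racah measure gives a tiling a probability proportional to the product
over its holes of
\begin{equation}\label{eq:weight}
 w(t,x)=\an{2x-t-S+1},
\end{equation}
where
\begin{equation}\label{eq:qRacah}
 \an y=const\cdot\bigl(q^{-y/2}-\kappa^2q^{y/2}\bigr).
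\end{equation}
The argument in \eqref{eq:weight} lies in $[1-T,2N-1]$. Its extreme values occur
only at the sites $(T-S,0)$ and $(S,S+N-1)$, and some tilings have a hole at
neither of them.

To treat all cases together, we let $\an\cdot$ be \emph{any real solution of
$f''=\gamma^2f$ that is positive on $(1-T,2N-1)$}, where $\gamma$ is real or
purely imaginary. In \eqref{eq:qRacah} we have $q^y=e^{2\gamma y}$. The imaginary,
real and trigonometric $q$-Racah cases of \cite{BGR} correspond to shifts of
$\cosh$, $\sinh$ and $\sin$. The $q$-Hahn ($q^{\pm volume}$), Racah and uniform
cases correspond to exponential, linear and constant functions.

Set $[y]=\gamma^{-1}\sinh(\gamma y)$, with $[y]=y$ for $\gamma=0$. If $\gamma$ is
imaginary, the zeros of $[\cdot]$ have the same spacing as those of $\an\cdot$.
Hence in every case $[y]>0$ for $0<y<T+2N-2$. Define
\begin{equation}\label{eq:AB}
\begin{aligned}
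 A(y)&=[y+T-S]\,[N-y]\,\an{y-S}\an{y+N},\\
 B(y)&=[y]\,[S+N-y]\,\an{y+N-S}\an{y-T}.
\end{aligned}
\end{equation}

\subsection{Local statistics and Gibbs measures}\label{sec:dimers}

We need the following two facts.

\smallskip
\textbf{(I)} (\cite{Ka}, \cite{Ke1}) Give each lozenge in the hexagon a positive
weight, and let the probability of a tiling be proportional to the product of the
weights of its lozenges. For a left triangle $L$ and a right triangle $R$, let
$K(L,R)$ be the weight of $L\cup R$ if this is a lozenge, and $0$ otherwise. Then
$K$ is invertible, and the probability that the tiling contains distinct lozenges
$L_1\cup R_1,\dots,L_n\cup R_n$ is
\begin{equation}\label{eq:Kenyon}
 \prod_{i=1}^nK(L_i,R_i)\cdot\det\bigl[K^{-1}(R_i,L_j)\bigr]_{i,j=1}^n .
\end{equation}
This expression does not change if rows or columns of $K$ are multiplied by
nonzero numbers. We label triangles by their sites and multiply the row and the
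column $(t,x)$ by $(-1)^t$. Thus the weights of steps enter $K$ with a minus sign.

\smallskip
\textbf{(II)} (\cite{KOS}, \cite{Ke2}, \cite{Sh}) Suppose that $a$, $b$, $1$ are
the sides of a nondegenerate triangle, with opposite angles $\pi p_1$, $\pi p_2$,
$\pi p_3$. There is a unique ergodic translation-invariant Gibbs measure on
tilings of the plane in which flat steps, up steps and holes have densities $p_1$,
$p_2$, $p_3$. Its local statistics are given by \eqref{eq:Kenyon}, with $K$ equal
to $-a$, $-b$, $1$ on the three types of lozenges and with $K^{-1}$ replaced by
$$
 \mathsf G(t,x;r,y)=\frac1{(2\pi i)^2}\oint_{|\omega|=1}\oint_{|\eta|=1}
 \frac{\eta^{r-t}\,\omega^{y-x}}{1-\eta(a+b\omega)}\,
 \frac{d\eta}\eta\,\frac{d\omega}\omega .
$$

\smallskip
Expanding the integrand in a geometric series in $\eta$ or $\eta^{-1}$, we get
\begin{equation}\label{eq:G}
 \mathsf G(t,x;r,y)=\frac1{2\pi i}\oint_{|\omega|=1}
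 \chi(\omega)\,(a+b\omega)^{t-r}\,\omega^{y-x}\,\frac{d\omega}\omega ,
\end{equation}
where $\chi=\one_{|a+b\omega|\le1}$ for $t\ge r$ and $\chi=-\one_{|a+b\omega|>1}$
for $t<r$. We take \eqref{eq:G} as the definition of $\mathsf G$ for all $a,b>0$.

\subsection{Results}

Let the parameters depend on $\varepsilon\to0$ in such a way that
\begin{equation}\label{eq:regime}
 \varepsilon(S,T,N)\to(\sS,\sT,\sN),\qquad \gamma/\varepsilon\to\gamma_*,\qquad
 \an{y/\varepsilon}\to\an y_*\not\equiv0 ,
\end{equation}
the last limit being locally uniform in $y$. Here $\sN>0$ and $0<\sS<\sT$. Then
$\varepsilon[y/\varepsilon]\to[y]_*=\gamma_*^{-1}\sinh(\gamma_*y)$. Fix an interior
point $(\sft,\sfx)$ of the hexagon \eqref{eq:hexagon} with parameters
$\sS,\sT,\sN$, and set
\begin{align*}
 \sA&=[\sfx-\sft+\sT-\sS]_*\,[\sN-\sfx+\sft]_*\,
      \an{\sfx-\sft-\sS}_*\an{\sfx-\sft+\sN}_*,\\
 \sB&=[\sfx]_*\,[\sS+\sN-\sfx]_*\,\an{\sfx+\sN-\sS}_*\an{\sfx-\sT}_*,\\
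 \sC&=[\sft]_*\,[\sT-\sft]_*\,\an{2\sfx-\sft-\sS}_*^2 .
\end{align*}
These numbers are positive. Indeed, $\an\cdot_*$ is nonnegative on $(-\sT,2\sN)$,
and as a nonzero solution of $f''=\gamma_*^2f$ it has only simple zeros. So it is
positive on this interval, and therefore $[\cdot]_*$ is positive on
$(0,\sT+2\sN)$.

We view the tiling from any site $(t_0,x_0)$ with
$\varepsilon(t_0,x_0)\to(\sft,\sfx)$. Convergence means convergence of the
distribution of the tiling in each fixed finite window around this site.

\begin{theorem}\label{th:main}
If $\sqrt{\sA},\sqrt{\sB},\sqrt{\sC}$ are the sides of a nondegenerate triangle,
then the random tiling converges to the ergodic translation-invariant Gibbs
measure in which the densities of flat steps, up steps and holes are the angles
opposite to these sides, divided by $\pi$. Otherwise it converges to the frozen
tiling by flat steps, up steps or holes, according to whether $\sA$, $\sB$ or
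$\sC$ is the largest.
\end{theorem}

The regime of \cite{BGR} is the case of \eqref{eq:regime} in which the weight is
\eqref{eq:qRacah}, $\kappa$ is fixed and $q=\sfq^{\varepsilon+o(\varepsilon)}$,
where $\sfq^y=e^{2\gamma_*y}$. In that paper the slope is described through
$$
 \rho=\kappa^2\sfq^{2\sfx-\sft-\sS},\qquad
 u=\sfq^{\sft}\,\frac{z-\rho}{1-\rho z},\qquad
 v=\sfq^{\sfx}\,\frac{1-z}{1-\rho z}
$$
and the polynomial
$$
 Q(u,v)=u^2+Q_1uv+Q_2v^2-Q_3v-(1+\sfq^{\sT})u+\sfq^{\sT},
$$
where
\begin{align*}
 Q_1&=\sfq^{\sT-\sS}+\sfq^{-\sN}+\kappa^2(\sfq^{\sN}+\sfq^{-\sS}),\\
 Q_2&=\sfq^{\sT-\sS-\sN}+\kappa^4\sfq^{\sN-\sS}\\
 &\qquad+\kappa^2\bigl(1+\sfq^{\sN+\sT-\sS}+\sfq^{\sT-2\sS}+\sfq^{-\sS-\sN}
   -\sfq^{-\sS}-\sfq^{\sT-\sS}\bigr),\\
 Q_3&=\sfq^{\sT}+\sfq^{\sT-\sS-\sN}+\kappa^2(1+\sfq^{\sN+\sT-\sS}).
\end{align*}

\begin{theorem}[{\cite[Theorem 2.1]{BGR}}]\label{th:BGR}
In this regime, let $\gamma_*\ne0$. After clearing denominators, $Q(u,v)=0$ is a
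quadratic equation in $z$. If its roots are real, then the local limit of the
random tiling is frozen. Otherwise exactly one root $z$ lies in the upper
half-plane. The limit is then the ergodic translation-invariant Gibbs measure in
which the densities of holes, up steps and flat steps are the angles of the
triangle $(0,1,z)$ at $0$, $1$ and $z$, divided by $\pi$.
\end{theorem}

For $\gamma_*=0$ the equation $Q(u,v)=0$ holds identically and carries no
information, but Theorem \ref{th:main} still applies.

\section{Transfer matrices}\label{sec:transfer}

We may assume that $\an\cdot$ has no integer zeros. To arrange this, replace
$\an y$ by $\an{\theta y}$ and $\gamma$ by $\theta\gamma$, with a generic
$\theta\in(1-\varepsilon,1)$ so close to $1$ that the measure changes by less than
$\varepsilon$ in total variation. This affects neither \eqref{eq:regime} nor the
local limit. Now $w>0$ at all sites of the hexagon. For integer $y$ we have
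$A(y)>0$ if $S-T<y<N$ and $B(y)>0$ if $0<y<S+N$, while
\begin{equation}\label{eq:zeros}
 A(S-T)=A(N)=B(0)=B(S+N)=0 .
\end{equation}
Everything in this section and the next remains true if $[\cdot]$ is multiplied by
a positive constant.

\subsection{Representation of the weight}

For $0\le t<T$ define $U_t:\ell^2(\mathfrak X_t)\to\ell^2(\mathfrak X_{t+1})$ by
\begin{equation}\label{eq:U}
\begin{aligned}
 U_t(x,x)&=\sqrt{\frac{A(x-t)}{w(t,x)\,w(t+1,x)}},\\
 U_t(x+1,x)&=\sqrt{\frac{B(x+1)}{w(t,x)\,w(t+1,x+1)}},
\end{aligned}
\end{equation}
all other entries being zero. These entries are positive for all steps inside the
hexagon.

\begin{proposition}\label{prop:gauge}
Give each step $(t,x)\to(t+1,x')$ the weight $U_t(x',x)$, and each hole the weight
$1$. The resulting measure on tilings is the one defined by \eqref{eq:weight}.
\end{proposition}

\begin{proof}
Follow the path from $(0,i)$ to $(T,S+i)$. The quantity $x-t$ changes only at flat
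steps, so they start at $x-t=i,i-1,\dots,i-(T-S)+1$. The quantity $x$ changes only
at up steps, so they end at $x=i+1,\dots,i+S$. Hence the numerators in
\eqref{eq:U} contribute the same factor to every tiling. The denominators
contribute a constant times the product of $1/w$ over the visited sites. This is a
constant times the product of $w$ over the holes.
\end{proof}

\subsection{Commutation relation}

Set $c_t=[t][T-1-t]$. Then $c_t\ge0$ for $0\le t\le T-1$, and $c_{T-1}=0$. The
product-to-sum formula for $\sinh$ gives
\begin{equation}\label{eq:c}
 c_t-c_{t-1}=[1][T-2t].
\end{equation}

\begin{lemma}\label{lem:F}
Fix $t$ and let $F(x)=\dfrac{A(x-t)-B(x)}{\an{2x-t-S}}$. Then
$$
 F(x)-F(x+1)=[1][T-2t]\,\an{2x-t-S+1}.
$$
\end{lemma}

\begin{proof}
Positivity plays no role here. With denominators cleared, both sides are
continuous in $\gamma$ and in the initial data of $\an\cdot$, so we may take these
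to be generic. The identity is also homogeneous in each of the two brackets. Thus
we may assume that $[y]=q^{y/2}-q^{-y/2}$ and $\an y=[y+k]$ for some
$k\in\mathbb C$. Since $[\cdot]$ is odd, \eqref{eq:AB} gives
\begin{equation}\label{eq:reflection}
 A(x-t)=B(t+S-k-x).
\end{equation}
Put $\zeta=q^{x+(k-t-S)/2}$, so that $\an{2x-t-S}=\zeta-\zeta^{-1}$. Multiplying
out,
\begin{align*}
 B(x)&=-[x][x-S-N][x+N-S+k][x-T+k]\\
 &=-q^{t-T/2}\zeta^2+\beta_1\zeta+\beta_0+\beta_{-1}\zeta^{-1}-q^{T/2-t}\zeta^{-2},
\end{align*}
where the $\beta_j$ do not depend on $x$. By \eqref{eq:reflection}, $A(x-t)$ is the
same expression with $\zeta^{-1}$ in place of $\zeta$. Therefore
$$
 F(x)=[2t-T]\,(\zeta+\zeta^{-1})+\beta_{-1}-\beta_1 .
$$
The shift $x\mapsto x+1$ replaces $\zeta$ by $q\zeta$. It increases
$\zeta+\zeta^{-1}$ by
$[1]\,(q^{1/2}\zeta-q^{-1/2}\zeta^{-1})=[1]\,\an{2x-t-S+1}$.
\end{proof}

\begin{theorem}\label{th:commutation}
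For $1\le t\le T-1$ we have
\begin{equation}\label{eq:H}
 U_t^*U_t-c_t=U_{t-1}U_{t-1}^*-c_{t-1}.
\end{equation}
\end{theorem}

\begin{proof}
Both sides are symmetric and tridiagonal. Let $x\in\mathfrak X_t$ and
$m=2x-t-S+1$. If also $x+1\in\mathfrak X_t$, then $(t+1,x+1)$ and $(t-1,x)$ are
sites of the hexagon, and $w=\an{m+1}$ at both. So the $(x,x+1)$ entry of each side
is
$$
 \frac1{\an{m+1}}\sqrt{\frac{A(x+1-t)\,B(x+1)}{\an m\an{m+2}}}.
$$
On the diagonal,
\begin{align*}
 (U_t^*U_t)(x,x)&=\frac{A(x-t)}{\an m\an{m-1}}+\frac{B(x+1)}{\an m\an{m+1}},\\
 (U_{t-1}U_{t-1}^*)(x,x)&=\frac{B(x)}{\an m\an{m-1}}+\frac{A(x+1-t)}{\an m\an{m+1}}.
\end{align*}
These formulas also hold at the ends of $\mathfrak X_t$, because by
\eqref{eq:zeros} the term of any step crossing the boundary vanishes. The
difference of the two lines is $(F(x)-F(x+1))/\an m$. It equals $c_t-c_{t-1}$ by
Lemma \ref{lem:F} and \eqref{eq:c}.
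\end{proof}

Denote the matrix \eqref{eq:H} by $H_t$. Both $U_tH_t$ and $H_{t+1}U_t$ equal
$U_tU_t^*U_t-c_tU_t$, so
\begin{equation}\label{eq:intertwine}
 U_tH_t=H_{t+1}U_t,\qquad H_tU_t^*=U_t^*H_{t+1},\qquad 1\le t\le T-2 .
\end{equation}

\section{Inverse Kasteleyn matrix}\label{sec:inverse}

For the weights of Proposition \ref{prop:gauge}, the matrix $K$ of (I) acts on
sequences $f=(f_0,\dots,f_{T-1})$, $f_t\in\ell^2(\mathfrak X_t)$, by
$$
 (Kf)_t=f_t-U_{t-1}f_{t-1}\quad(1\le t\le T-1),\qquad (Kf)_T=-U_{T-1}f_{T-1}.
$$
To solve $Kf=g$ for a source $g$ at time $r$, we split $g$ according to the sign of
$H_r$. One part is sent forward in time and the other backward. For $t\le r$ put
$$
 \varphi_{t,r}(h)=\begin{cases}
 \prod_{j=t}^{r-1}(h+c_j)^{-1},&h>0,\\ 0,&h\le0 .\end{cases}
$$

\begin{theorem}\label{th:inverse}
For $1\le r\le T-1$ and $0\le t\le T-1$, the block of $K^{-1}$ mapping
$\ell^2(\mathfrak X_r)$ to $\ell^2(\mathfrak X_t)$ is
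\begin{equation}\label{eq:inverse}
 G_{t,r}=\begin{cases}
 U_{t-1}\cdots U_r\,\one_{(-\infty,0]}(H_r),&t\ge r,\\[2pt]
 -U_t^*\cdots U_{r-1}^*\,\varphi_{t,r}(H_r),&t<r.
 \end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Since $K$ is invertible, it suffices to check that
$$
 G_{t,r}-U_{t-1}G_{t-1,r}=\delta_{t,r}\quad(1\le t\le T-1),\qquad
 U_{T-1}G_{T-1,r}=0 .
$$
The first equation is clear for $t>r$. For $t\le r$, \eqref{eq:H} and
\eqref{eq:intertwine} give
\begin{align*}
 U_{t-1}G_{t-1,r}&=-(H_t+c_{t-1})\,U_t^*\cdots U_{r-1}^*\,\varphi_{t-1,r}(H_r)\\
 &=-U_t^*\cdots U_{r-1}^*\,\varphi_{t,r}(H_r).
\end{align*}
This is $G_{t,r}$ if $t<r$, and it is $-\one_{(0,\infty)}(H_r)=G_{r,r}-1$ if $t=r$.

By \eqref{eq:intertwine}, the range of $G_{T-1,r}$ lies in the span of the
eigenvectors of $H_{T-1}$ with nonpositive eigenvalues. But $c_{T-1}=0$, so
$H_{T-1}=U_{T-1}^*U_{T-1}$, and this span is the kernel of $U_{T-1}$. This proves
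the second equation.
\end{proof}

\section{Bulk limits}

\subsection{Proof of Theorem \ref{th:main}}

Multiply $[\cdot]$ by $\varepsilon\,([\sft]_*[\sT-\sft]_*)^{-1/2}$, shift the
indices so that $(t_0,x_0)$ becomes the origin, and extend all matrices by zero to
$\ell^2(\mathbb Z)$. By \eqref{eq:regime} and \eqref{eq:U}, for fixed $t$ and $x$,
$$
 c_t\to1,\qquad U_t(x,x)\to a=\sqrt{\sA/\sC},\qquad U_t(x+1,x)\to b=\sqrt{\sB/\sC}.
$$
Identify $\ell^2(\mathbb Z)$ with $L^2$ of the unit circle by
$\delta_x\mapsto\omega^x$. Then $U_t$ and $H_t$ converge entrywise to the operators
of multiplication by
$$
 \mathsf U=a+b\omega,\qquad \mathsf H=|a+b\omega|^2-1 .
$$
Since the matrices are tridiagonal, any fixed product of them and of their adjoints
also converges entrywise.

Fix $t$ and $r$. Denote by $\psi_\varepsilon$ the function that is applied to $H_r$
in \eqref{eq:inverse}. As $c_j\to1$, it converges uniformly on $\mathbb R$ to
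$$
 \psi(h)=\begin{cases}\one_{h\le0},&t\ge r,\\
 \one_{h>0}\,(h+1)^{t-r},&t<r,\end{cases}
$$
which is bounded, and continuous except at $0$. We claim that
$\psi_\varepsilon(H_r)\to\psi(\mathsf H)$ entrywise.

Let $f$ be a finitely supported vector, and let $\sigma_\varepsilon$ and $\sigma$
be the spectral measures of $H_r$ and $\mathsf H$ at $f$. The moments $(H_r^nf,f)$
of $\sigma_\varepsilon$ converge to those of $\sigma$, and $\sigma$ has compact
support. Hence $\sigma_\varepsilon\to\sigma$ weakly. Since $ab>0$, the function
$\mathsf H$ vanishes at no more than two points of the circle, so $\sigma$ has no
atom at $0$. It follows that
$\int\psi_\varepsilon\,d\sigma_\varepsilon\to\int\psi\,d\sigma$. The claim follows
by polarization.

The remaining factor in \eqref{eq:inverse} is a band matrix of fixed width. So
$G_{t,r}$ converges entrywise to the operator of multiplication by
$\mathsf U^{t-r}\,\one_{|\mathsf U|\le1}$ if $t\ge r$, and by
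$$
 -\overline{\mathsf U}^{\,r-t}\,|\mathsf U|^{2(t-r)}\,\one_{|\mathsf U|>1}
 =-\mathsf U^{t-r}\,\one_{|\mathsf U|>1}
$$
if $t<r$. In other words, $K^{-1}$ converges to the kernel $\mathsf G$ of
\eqref{eq:G}. The nonzero entries of $K$ converge to $-a$, $-b$, $1$. Thus all the
probabilities \eqref{eq:Kenyon} converge, and by inclusion--exclusion so does the
distribution in any finite window.

If $a$, $b$, $1$ satisfy the strict triangle inequalities, then (II) identifies the
limit. Otherwise either $a+b\le1$ or $|a-b|\ge1$. In the first case
$|\mathsf U|\le1$, and the probability of a hole at $(t,x)$ tends to
$\mathsf G(t,x;t,x)=1$. In the second case $|\mathsf U|>1$ almost everywhere. The
probability of a hole then tends to $0$, and that of a flat step from $(t,x)$ tends
to
$$
 -a\,\mathsf G(t,x;t+1,x)
 =\frac1{2\pi i}\oint_{|\omega|=1}\frac a{a+b\omega}\,\frac{d\omega}\omega
 =\begin{cases}1,&a>b,\\0,&a<b.\end{cases}
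$$
In both cases the limit is the stated frozen tiling. \qed

\begin{Remark}
The sites visited by the paths have the limiting correlation kernel
$1-\mathsf G$. Up to conjugation by $a^t$, it equals
$$
 \frac1{2\pi i}\int_{e^{-i\phi}}^{e^{i\phi}}
 \Bigl(1+\sqrt{\sB/\sA}\,\omega\Bigr)^{t-r}\omega^{y-x-1}\,d\omega,\qquad
 \cos\phi=\frac{\sC-\sA-\sB}{2\sqrt{\sA\sB}}.
$$
The integral is over the arc of the unit circle through $1$ if $t\le r$, and through
$-1$ if $t>r$. At frozen points the value of $\cos\phi$ is truncated to $\pm1$. This
is the form of the incomplete beta kernel \cite{OR} used in
\cite[Theorem 8.1]{BGR}.
\end{Remark}

\subsection{Proof of Theorem \ref{th:BGR}}

Let $P(z)=(1-\rho z)^2Q(u,v)$, a polynomial in $z$ of degree at most $2$. Rescaling
the two brackets multiplies $\sA$, $\sB$, $\sC$ by a common factor, so for the
following computation we may take
$$
 [y]_*=\sfq^{-y/2}(1-\sfq^y),\qquad \an y_*=\sfq^{-y/2}(1-\kappa^2\sfq^y).
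$$
We claim that, with $\Lambda=-\sfq^{2\sfx-\sS+\sT/2}$,
\begin{equation}\label{eq:P}
 P(z)=\Lambda\,\bigl(\sA z^2-(\sA+\sB-\sC)z+\sB\bigr).
\end{equation}
Both sides are polynomials in $\kappa^2$, so we may assume that $\rho\ne0,1$ and
write $\kappa^2=\sfq^k$. It is enough to compare the two sides at $z=1,0,\infty$.

At $z=1$ we have $(u,v)=(\sfq^{\sft},0)$. Since $Q(u,0)=(u-1)(u-\sfq^{\sT})$,
$$
 P(1)=(1-\rho)^2(\sfq^{\sft}-1)(\sfq^{\sft}-\sfq^{\sT})=\Lambda\sC .
$$
At $z=0$ and $z=\infty$ the point $(u,v)$ lies on the parabola
$u=-\kappa^2\sfq^{-\sS}v^2$. On this parabola
\begin{align*}
 Q&=\kappa^4\sfq^{-2\sS}v^4-\kappa^2\sfq^{-\sS}Q_1v^3
 +\bigl(Q_2+\kappa^2\sfq^{-\sS}(1+\sfq^{\sT})\bigr)v^2-Q_3v+\sfq^{\sT}\\
 &=\sfq^{\sT}(1-v)(1-\sfq^{-\sS-\sN}v)(1-\kappa^2\sfq^{\sN-\sS}v)
 (1-\kappa^2\sfq^{-\sT}v).
\end{align*}
For $v=\sfq^y$ this is $-\sfq^{\sT/2-\sS}\,v^2B_*(y)$, where $B_*$ is given by
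\eqref{eq:AB} with the limiting brackets and parameters. At $z=0$ we have
$v=\sfq^{\sfx}$, so $P(0)=\Lambda\sB$. At $z=\infty$ we have
$v=\sfq^{\sfx}/\rho=\sfq^{\sft+\sS-k-\sfx}$, so the coefficient of $z^2$ in $P$ is
$\Lambda B_*(\sft+\sS-k-\sfx)$. As $\an y_*$ is proportional to $[y+k]_*$, this
equals $\Lambda\sA$ by \eqref{eq:reflection}. This proves \eqref{eq:P}.

Return to the normalization in which $\sA,\sB,\sC>0$. The roots of \eqref{eq:P} are
nonreal exactly when $|\sA+\sB-\sC|<2\sqrt{\sA\sB}$, that is, when
$\sqrt{\sA},\sqrt{\sB},\sqrt{\sC}$ satisfy the strict triangle inequalities. In that
case the roots are $z$ and $\bar z$ with $\operatorname{Im}z>0$, and
$$
 |z|^2=\sB/\sA,\qquad |1-z|^2=\sC/\sA .
$$
Hence the sides of the triangle $(0,1,z)$ opposite to $0$, $1$, $z$ are proportional
to $\sqrt{\sC}$, $\sqrt{\sB}$, $\sqrt{\sA}$. Theorem \ref{th:BGR} now follows from
Theorem \ref{th:main}. \qed

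\end{document}
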